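\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\oC}{{\mathbb{C}}}
\newcommand{\oN}{{\mathbb{N}}}
\newcommand{\oR}{{\mathbb{R}}}
\newcommand{\GG}{{\cal G}}
\newcommand{\LL}{{\cal L}}
\newcommand{\Ex}{{\mathbb{E}}}
\newcommand{\ent}{{\mathsf{H}}}
\newcommand{\KL}{{\mathsf{D}}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cost}{cost}
\newcounter{bewering}
\newcommand{\prop}[2]{\refstepcounter{bewering}\vspace{4mm}\noindent{\bf Proposition \thebewering.}\label{#1}{\it #2}}
\newcommand{\pf}{\vspace{3mm}\noindent{\bf Proof.}\ }
\newcommand{\bx}{\hspace*{\fill}$\blacksquare$\par\addvspace{4mm}}
\begin{document}

\begin{center}
{\large\bf CHARACTERIZING PARTITION FUNCTIONS OF NONNEGATIVE EDGE-COLORING MODELS BY THE GROWTH OF NONNEGATIVE RANK

}
\end{center}
\begin{center}
Claude\\
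Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
We show that a graph invariant is the partition function of an edge-coloring model with nonnegative weights (and with colors that may be oriented) if and only if it is multiplicative and the nonnegative ranks of its connection matrices grow at most exponentially. The same criterion tells which systems of tensor networks can be evaluated with nonnegative tensors.

}

\section{Introduction}

We write $\GG$ for the set of isomorphism classes of finite undirected graphs. Loops and multiple edges are allowed, and so are components equal to the vertexless loop $\bigcirc$. Let $\oR_+$ be the set of nonnegative reals, $\oN:=\{0,1,2,\ldots\}$, and $[n]:=\{1,\ldots,n\}$.

A {\em nonnegative edge-coloring model} with $n$ colors consists of an involution $c\mapsto\bar c$ of $[n]$, called {\em reversal}, and a function $y:\oN^n\to\oR_+$. A {\em coloring} of a graph $G$ is a map $\kappa$ from its half-edges to $[n]$ that gives the two halves of each edge mutually reverse colors. The {\em partition function} of the model is
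\begin{align*}
p_y(G):=\sum_{\kappa}\prod_{v\in V(G)}y_{\kappa(\delta(v))},
\end{align*}
where $\kappa(\delta(v))\in\oN^n$ counts the colors on the half-edges at $v$. Each component $\bigcirc$ contributes a factor $n$.

These are the vertex models of statistical mechanics, the weights being Boltzmann weights; de la Harpe and Jones \cite{HJ} introduced vertex models as a source of graph invariants. A pair $c\neq\bar c$ is an arrow that can point either way, as in the ice model. Over $\oC$ one can remove the reversal by a change of basis, but over $\oR_+$ it is needed. For instance, the number of nowhere-zero 3-flows has an obvious nonnegative model with two mutually reverse colors, and none with trivial reversal. (In the latter, the value 0 on two loops joined by an edge forces all weights $y_{aab}$ to vanish. The positive value on three parallel edges then gives $y_{abc}>0$ for some distinct $a,b,c$, which makes the value on $K_4$ positive.)

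We ask which functions $f:\GG\to\oR_+$ are partition functions of such a model. The answer is in terms of connection matrices. A {\em $k$-fragment} is a graph with $k$ loose edge ends, numbered $1,\ldots,k$. Both ends of an edge may be loose; we then call the edge {\em bare}. For $k$-fragments $G$ and $H$, joining equally numbered loose ends gives a graph $G\cdot H$. The {\em connection matrix} $C_{f,k}$ has rows and columns indexed by the $k$-fragments, and entries $f(G\cdot H)$. We call $f$ {\em multiplicative} if $f(\emptyset)=1$ and $f$ turns disjoint unions into products.

The {\em nonnegative rank} $\rank_+(M)$ of a finite nonnegative matrix $M$ is the least number of nonnegative matrices of rank 1 with sum $M$. For an infinite matrix we take the supremum over its finite submatrices.

\medskip
\noindent
{\bf Theorem 1.} {\it For any $f:\GG\to\oR_+$ the following are equivalent:
\begin{itemize}
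\item[\rm(i)] $f$ is the partition function of a nonnegative edge-coloring model;
\item[\rm(ii)] $f(\emptyset)=1$ and $\rank_+(C_{f,k})\leq f(\bigcirc)^k$ for each $k\in\oN$;
\item[\rm(iii)] $f$ is multiplicative and $\liminf_{k\to\infty}\rank_+(C_{f,2k})^{1/k}<\infty$.
\end{itemize}
}

Let us compare this with what is known over fields. Following the work of Freedman, Lov\'asz, and Schrijver \cite{FLS} on spin models, Szegedy \cite{Sz} proved that the partition functions of real edge-coloring models (with trivial reversal) are the multiplicative functions whose connection matrices are positive semidefinite. Complex models were characterized by Draisma, Gijswijt, Lov\'asz, Regts, and Schrijver \cite{DGLRS}, and then by Schrijver \cite{S1}, whose condition is (ii) with the ordinary rank. For the ordinary rank an arbitrary exponential bound gives a larger class. Regts and Sevenster \cite{RSe} conjectured that it is the class of `mixed' partition functions, which have fermionic colors as well, and Whistler \cite{Wh} recently proved this using Deligne's theorem on tensor categories.

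These results cannot detect nonnegativity, since they produce a model in an unspecified basis. Nor is it enough to require in addition that $f\geq0$. Consider the real 5-color model that has the diagonal matrix with entries $3,3,-2,-2,-2$ at vertices of degree 2, and weight 0 at all other vertices. Its value on a circuit of length $i$ is $2\cdot3^i+3(-2)^i\geq0$. So its connection matrices are nonnegative and positive semidefinite, of rank at most $5^k$. But no nonnegative matrix has this nonzero spectrum, as one of its two irreducible blocks with Perron root 3 would have negative trace. By Theorem 1, the nonnegative ranks grow faster than any exponential function.

Theorem 1 also gives a sufficient condition in the style of Szegedy's, in which no rank occurs. Recall that a matrix is {\em completely positive} if each finite principal submatrix is a sum of matrices $aa^{\sf T}$ with $a\geq0$.

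\medskip
\noindent
{\bf Corollary.} {\it If $f$ is multiplicative and each $C_{f,k}$ is completely positive, then $f$ is the partition function of a nonnegative edge-coloring model.}

\medskip
Indeed, by Szegedy's theorem $f$ has a real model, say with $n$ colors, and so $\rank(C_{f,k})\leq n^k$. The vectors $a$ lie in the column space of the submatrix, so by Carath\'eodory's theorem $n^{2k}$ of them suffice. Thus (iii) holds.

We derive Theorem 1 from a theorem on arbitrary tensor networks. Fix a countable set of {\em types}, each having a finite list of input ports and a finite list of output ports. A {\em network} consists of finitely many vertices, each of some type, a bijection from their output ports to their input ports (the {\em edges}), and possibly some copies of $\bigcirc$. Isomorphic networks are identified. Given a finite set $Q$ of colors, a {\em star} is a type together with a color for each of its ports. A {\em nonnegative model} $y$ assigns a weight in $\oR_+$ to each star; so it is a nonnegative tensor for each type. A coloring $\kappa:E(K)\to Q$ of a network $K$ has a multiset $\st(\kappa)$ of stars, one for each vertex. Its {\em weight} $y^{\st(\kappa)}$ is the product of their weights, and
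\begin{align*}
p_y(K):=\sum_{\kappa}y^{\st(\kappa)},
\end{align*}
with a factor $|Q|$ for each $\bigcirc$. A $k$-fragment now has $k$ numbered loose inputs and $k$ numbered loose outputs, and $G\cdot H$ joins the outputs of either fragment to the inputs of the other. Let $M_{f,k}$ be the matrix with entries $f(G\cdot H)$.

\medskip
\noindent
{\bf Theorem 2.} {\it For any function $f$ from networks to $\oR_+$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $f=p_y$ for a nonnegative model $y$;
\item[\rm(ii)] $f(\emptyset)=1$ and $\rank_+(M_{f,k})\leq f(\bigcirc)^{2k}$ for each $k\in\oN$;
\item[\rm(iii)] $f$ is multiplicative and $\liminf_{k\to\infty}\rank_+(M_{f,k})^{1/k}<\infty$.
\end{itemize}
}

For the ordinary rank, the equivalence of (i) and (ii) is in \cite{S2}. Theorem 2 gives a basis-free criterion for the absence of a `sign problem' (cf.\ \cite{CJHS}): complex tensors can be replaced by nonnegative tensors of the same dimension, without changing the value of any network, precisely when these values are nonnegative and satisfy (iii). For a single type with one input and one output, (i) is the property asked for in the nonnegative inverse eigenvalue problem. The theorems can also be read as lower bounds: in the absence of a nonnegative model, the nonnegative rank is superexponential. (Our proof gives no explicit rate.) An earlier bound of this kind, for one particular matrix indexed by perfect matchings, is due to Raz and Spieker \cite{RSp}.

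The proof uses neither invariant theory nor tensor categories. As in \cite{S1}, the rank bound is applied to fragments consisting of permuted bare edges. We pass all edges of a large network through a long series of random permutations. An entropy argument makes these permutations independent, so that their product becomes uniform on a coset of a subgroup of small index. Such a subgroup contains large alternating groups, and their orbits are the colors. The weights then come from convex duality, and Perron--Frobenius theory brings the number of colors down to $f(\bigcirc)$.

Several of the tools are borrowed. Nonnegative rank is related to Wyner's common information \cite{Wy} as in Braun and Pokutta \cite{BP}. Conditioning on many variables to make the remaining ones nearly independent is a device of Montanari \cite{Mo} and of Raghavendra and Tan \cite{RT}. That long convolutions tend to cosets goes back to Kawada and It\^o \cite{KI}, and Proposition \ref{bochert} rests on an argument of Bochert (cf.\ \cite{DM}, Section 3.3).

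\section{Some results on nonnegative factorizations and permutation groups}

Logarithms are natural, $\ent$ denotes entropy, and $\KL$ denotes relative entropy. Besides the chain rule we use Pinsker's inequality $\|p-p'\|_1^2\leq2\KL(p\|p')$ and the following consequence of the data processing inequality, for any event $A$ (cf.\ \cite{CT}):
\begin{align}\label{rare}
p(A)\log(1/p'(A))\leq\KL(p\|p')+\log2.
\end{align}
The {\em total correlation} of random variables $\xi_1,\ldots,\xi_L$ is $\sum_i\ent(\xi_i)-\ent(\xi_1,\ldots,\xi_L)$. It is the relative entropy of their joint law with respect to the product of its marginals.

For a probability distribution $\mu$ and a positive function $w$ on a finite set, let $\mu^w$ be the probability distribution proportional to $w\mu$. The map $\mu\mapsto\mu^w$ is Lipschitz, with a constant depending only on $\max w/\min w$.

Let $X=X_1\times\cdots\times X_L$ be a finite set and $F:X\to\oR_+$. For $N\geq1$ we define a matrix $F^{[N]}$. Its rows are the arrays $g=(g_{i,u})$ with $g_{i,u}\in X_i$ for $i\in[L]$ and $u\in[N]$. Its columns are the tuples $\pi=(\pi_1,\ldots,\pi_L)\in S_N^L$. A column groups the entries of $g$ into $N$ points of $X$, and we put
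\begin{align*}
x^j:=(g_{1,\pi_1(j)},\ldots,g_{L,\pi_L(j)}),\qquad F^{[N]}_{g,\pi}:=\prod_{j=1}^NF(x^j).
\end{align*}
The first proposition turns factorizations of these matrices into a decomposition of the tensor $F$.

\prop{multi}{
Suppose that $\rank_+(F^{[N]})\leq e^{\beta N}$ for infinitely many $N$. Let $w$ be a positive function on $X$ such that $p:=wF$ is a probability distribution. Then there is a random product distribution $\mu=\mu_1\otimes\cdots\otimes\mu_L$ on $X$ with
\begin{align*}
\Ex\,\mu^w=p\qquad\text{and}\qquad\Ex\,\ent(\mu^w)\geq\ent(p)-2\beta.
\end{align*}
}

\pf
We let $N\to\infty$ through the given values, all other data being fixed. Write $F^{[N]}_{g,\pi}=\sum_ca_c(g)b_c(\pi)$, with at most $e^{\beta N}$ terms and $a_c,b_c\geq0$. Renumbering the $N$ points, that is, replacing each $\pi_i$ by $\pi_i\theta$ for one $\theta\in S_N$, does not change the entries. So after averaging we may assume that it does not change $b_c$. Choose $(g,\pi,c)$ with probability
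\begin{align*}
N!^{-L}a_c(g)b_c(\pi)\prod_{j=1}^Nw(x^j).
\end{align*}
Then $\pi$ is uniform, and $x^1,\ldots,x^N$ are independent of $\pi$ and of each other, each with law $p$. The joint law is invariant under renumbering.

For $0\leq t<N$ put $h(t):=\ent(x^{t+1}\mid c,\pi,x^1,\ldots,x^t)$. This function is nonincreasing, with values in $[0,\ent(p)]$. By the chain rule, $\sum_t(\ent(p)-h(t))\leq\ent(c)\leq\beta N$. Hence we can fix $t$ with $N/4\leq t\leq N/2$ such that
\begin{align}\label{choice}
h(t-L)-h(t)=O(1/N)\qquad\text{and}\qquad h(t-1)\geq\ent(p)-2\beta.
\end{align}

Let $W$ consist of $c$ and all $\pi_i(j)$ with $j>t$. It determines the sets $U_i:=\pi_i([t])$. Let $g'$ be the subarray $(g_{i,u}\mid i\in[L],u\in U_i)$. Given $c$ and $\pi$, the law of $g'$ is proportional to
\begin{align}\label{cavity}
A_W(g')\prod_{j=1}^tw(x^j),
\end{align}
where $A_W(g')$ is the sum of $a_c(g)\prod_{j>t}w(x^j)$ over the remaining entries of $g$. The point is that $A_W$ does not depend on how the entries of $g'$ are grouped.

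For $u\in U_1\times\cdots\times U_L$, let the $L$ entries $g_{i,u_i}$ vary and keep the other entries of $g'$ at their actual values. Then $A_W$ becomes a nonzero function on $X$. Normalize it to a probability distribution $A^u$, and let $d(u)\in[0,2]$ be its $\ell^1$-distance to the set of product distributions. So $d(u)$ is a function of $(W,g',u)$.

We first show that $\Ex\,d(u)\to0$ if $u$ is chosen uniformly. Then $u_i=\pi_i(j_i)$, where $j_1,\ldots,j_L$ are independent and uniform in $[t]$. They are distinct with probability $1-O(1/N)$, so by symmetry we may assume that $j_i=i$. Given $c,\pi,x^{L+1},\ldots,x^t$, the conditional total correlation of $x^1,\ldots,x^L$ is at most $L(h(t-L)-h(t))=O(1/N)$. Let $\xi_i$ be the $i$th coordinate of $x^i$, and let $\eta_i$ consist of its other coordinates. With all entropies conditional on the variables just given, and $\xi=(\xi_i)$, $\eta=(\eta_i)$, we have
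\begin{align*}
\sum_i\ent(\xi_i\mid\eta)-\ent(\xi\mid\eta)
&\leq\sum_i\big(\ent(x^i)-\ent(\eta_i)\big)-\ent(x^1,\ldots,x^L)+\ent(\eta)\\
&\leq\sum_i\ent(x^i)-\ent(x^1,\ldots,x^L)=O(1/N).
\end{align*}
By Pinsker's inequality, the law of $\xi$ given $c$, $\pi$, and the other entries of $g'$ has expected distance $o(1)$ to the product distributions. By \eqref{cavity} this law is $(A^u)^{w'}$, where $w'$ is a product of $L$ functions of one coordinate each, with values between $\min w$ and $\max w$. Reweighting by $1/w'$ preserves product distributions. So $\Ex\,d(u)\to0$.

Next consider the actual groups $u^j:=(\pi_1(j),\ldots,\pi_L(j))$. Given the $u^j$ with $j>t$, the sequence $(u^1,\ldots,u^t)$ is uniform on $t!^L$ values. Conditioning also on $c$ and $g'$ lowers its entropy by at most $\beta N+t\log|X|$. By symmetry and subadditivity,
\begin{align*}
\ent(u^1\mid W,g')\geq t^{-1}(L\log t!-\beta N-t\log|X|)\geq L\log t-O(1).
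\end{align*}
So the law of $(W,g',u^1)$ has bounded relative entropy with respect to the law of $(W,g',u)$ with $u$ uniform. Applying \eqref{rare} to the events $d>\varepsilon$, we obtain $\Ex\,d(u^1)\to0$.

By \eqref{cavity}, the law of $x^1$ given $c,\pi,x^2,\ldots,x^t$ is $(A^{u^1})^w$. Its expectation is $p$, and its expected entropy is $h(t-1)$. Let $\mu$ be a product distribution nearest to $A^{u^1}$. By \eqref{choice}, $\mu$ has the required properties up to an error $o(1)$. As the product distributions form a compact set, a weak limit point of the laws of $\mu$ has them exactly.
\bx

By a {\em coset} in a group we mean a set $\sigma Y$, with $Y$ any subgroup. Note that each set $\sigma Y\sigma'$ is a coset. For a function $F$ on a group, put $F_L(\sigma_1,\ldots,\sigma_L):=F(\sigma_1\cdots\sigma_L)$.

\prop{cosets}{
Let $\Gamma$ be a finite group and $F:\Gamma\to\oR_+$. Suppose that for each $L$ we have $\rank_+(F_L^{[N]})\leq e^{\gamma LN}$ for infinitely many $N$. Let $p$ be a probability distribution on the support $\Sigma$ of $F$. Then there are numbers $\alpha_D\geq0$, one for each coset $D$, with $F=\sum_D\alpha_D{\bf1}_D$ and
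\begin{align}\label{index}
\sum_{\sigma\in\Sigma}\frac{p(\sigma)}{F(\sigma)}\sum_{D\ni\sigma}\alpha_D\log\frac{|\Gamma|}{|D|}\leq2\gamma.
\end{align}
}

\pf
Since $\alpha_D\leq\max F$, we may assume by compactness that $p$ is positive on $\Sigma$. Put $w:=p/F$ on $\Sigma$ and $w:=1$ elsewhere. Apply Proposition \ref{multi} to $F_L$ and the weight function $|\Gamma|^{1-L}w_L$. The distribution $|\Gamma|^{1-L}w_LF_L$ has entropy at least $(L-1)\log|\Gamma|$. So we obtain a random $\mu=\mu_1\otimes\cdots\otimes\mu_L$ with
\begin{align*}
\Ex\,(\mu_1*\cdots*\mu_L)^w=p,\qquad\Ex\,\ent(\mu^{w_L})\geq(L-1)\log|\Gamma|-2\gamma L,
\end{align*}
where $*$ denotes convolution.

The density of $\mu^{w_L}$ with respect to $\mu$ lies between two positive constants independent of $L$. Under $\mu$, the function $-\log\mu$ has mean $\sum_i\ent(\mu_i)$ and variance $O(L)$. By Cauchy--Schwarz it follows that $\ent(\mu^{w_L})\leq\sum_i\ent(\mu_i)+O(\sqrt L)$.

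The entropy of $\mu_1*\cdots*\mu_i$ is nondecreasing in $i$ and at most $\log|\Gamma|$. So it rises by more than $L^{-1/2}$ at only $O(\sqrt L)$ indices $i$. Among the other indices, choose $i$ with $\ent(\mu_i)$ largest, and consider the random triple
\begin{align*}
(\mu_1*\cdots*\mu_{i-1},\ \mu_i,\ \mu_{i+1}*\cdots*\mu_L).
\end{align*}
A weak limit point for $L\to\infty$ is a random triple $(\nu,\lambda,\nu')$ of distributions on $\Gamma$ such that
\begin{align*}
\Ex\,(\nu*\lambda*\nu')^w=p,\qquad\Ex\,\ent(\lambda)\geq\log|\Gamma|-2\gamma,
\end{align*}
and such that $\ent(\nu*\lambda)=\ent(\nu)$ almost surely.

Now $\nu*\lambda$ is an average of the right translates of $\nu$ by the elements of the support of $\lambda$. As entropy is strictly concave, these translates coincide. So $\nu*\lambda$ is right invariant under the subgroup $Y$ generated by all $\sigma^{-1}\sigma'$ with $\lambda(\sigma),\lambda(\sigma')>0$. Moreover $\log|Y|\geq\ent(\lambda)$. It follows that $\nu*\lambda*\nu'$ is a mixture of uniform distributions on cosets of size $|Y|$, and hence
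\begin{align*}
(\nu*\lambda*\nu')^w=w\sum_Da_D{\bf1}_D,\qquad\sum_Da_D\sum_{\sigma\in D}w(\sigma)=1,
\end{align*}
with $a_D\geq0$, and with $a_D>0$ only if $|D|=|Y|$. Put $\alpha_D:=\Ex\,a_D$. Then $\sum_D\alpha_D{\bf1}_D=p/w=F$, and the left-hand side of \eqref{index} equals $\Ex\log(|\Gamma|/|Y|)\leq2\gamma$.
\bx

\prop{bochert}{
For each subgroup $Y$ of $S_m$ there is a function $\rho:[m]\to\{1,2,\ldots\}$ with
\begin{align*}
\sum_{a=1}^m\log\rho(a)\leq2m+3\log[S_m:Y]
\end{align*}
such that $Y$ contains every permutation that induces an even permutation on each class $\rho^{-1}(i)$.
}

\pf
Let $\Delta_1,\ldots,\Delta_q$ be the orbits of the group generated by the 3-cycles in $Y$, in order of nonincreasing size, and put $\rho:=i$ on $\Delta_i$. A transitive group generated by 3-cycles is the alternating group. This gives the last assertion.

Let $U$ contain one point of each $\Delta_i$. Let $V$ be a largest subset of $U$ that does not contain the support of any nontrivial element of $Y$. Suppose $|V|<q/2$. Then some nontrivial element of $Y$ has its support in $U\setminus V$; let $a$ be a point moved by it. Another nontrivial element of $Y$ has its support in $V\cup\{a\}$, and it must move $a$. The two supports meet in $a$ only, so the commutator is a 3-cycle within $U$. This is impossible. Hence $I:=[S_m:Y]\geq|V|!\geq\lceil q/2\rceil!$, and so $q!\leq2^mI^2$.

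As $Y$ permutes the $\Delta_i$, we have $|Y|\leq q!\prod_i|\Delta_i|!$. As moreover $i\leq m/|\Delta_i|$,
\begin{align*}
\prod_a\rho(a)\leq\prod_i\Big(\frac m{|\Delta_i|}\Big)^{|\Delta_i|}\leq\frac{e^mm!}{\prod_i|\Delta_i|!}\leq e^mq!\,I\leq(2e)^mI^3.
\end{align*}
Taking logarithms gives the bound.
\bx

\section{Proof of Theorem 2}

If (i) holds, sort the colorings of $G\cdot H$ by the colors at the $2k$ junctions. This writes $M_{f,k}$ as a sum of $|Q|^{2k}$ nonnegative matrices of rank at most 1, and gives (ii). The case $k=0$ of (ii) shows that $f$ is multiplicative, so (ii) implies (iii).

From now on we assume (iii), and we put $n:=f(\bigcirc)$. We do not yet know that $n$ is an integer. A type without ports simply gets its value under $f$ as weight, so we may assume that there are no such types.

For $k\geq1$ we have $\rank_+(M_{f,k})\leq\rank_+(M_{f,k+1})$. Indeed, by adding one bare edge to $G$ and one to $H$, we can let a given edge pass between the two fragments three times instead of once. So by (iii) there is a $\gamma\geq0$ such that for each integer $a\geq1$:
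\begin{align}\label{growth}
\rank_+(M_{f,aN})\leq e^{\gamma aN}\quad\text{for infinitely many $N$.}
\end{align}

We introduce one new type, the {\em bead}, with one input and one output. A {\em beaded network} is a network without $\bigcirc$ in which beads may occur. We extend $f$ to beaded networks by erasing each bead and joining its two edges. So a circuit of beads has value $n$. Until the last step of this section, a {\em model} is a nonnegative model for the old types together with the bead. The bead gets an arbitrary nonnegative matrix, denoted by $J$. We call a model $y$ a {\em minorant} if $p_y(K)\leq f(K)$ for all beaded networks $K$.

A finite multiset of stars is {\em balanced} if each color occurs on as many inputs as outputs. The balanced multisets are exactly the multisets $\st(\kappa)$ of colorings of beaded networks.

\prop{compact}{
Let $y_1,y_2,\ldots$ be models with the same color set, such that the sequence $p_{y_j}(K)$ is bounded for each beaded network $K$. Then there are a model $y$ and a subsequence along which $y_j^s\to y^s$ for each balanced $s$.
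}

\pf
Pass to a subsequence such that $\phi(s):=\lim_jy_j^s$ exists for each of the countably many balanced $s$. Then $\phi(s+s')=\phi(s)\phi(s')$. Let $P$ be the set of stars that occur in some balanced $s$ with $\phi(s)>0$. If $s$ is balanced and uses only stars from $P$, there is a balanced $s'\geq s$ with $\phi(s')>0$. Since $s'-s$ is balanced, $\phi(s)>0$. So $\log\phi$ is an additive function on these $s$. As $\oR$ is divisible, it extends to a homomorphism on the free abelian group on $P$. Let $y$ be the exponential of this homomorphism on $P$, and 0 outside $P$.
\bx

The main step is the construction of minorants that are nearly exact on a given network. They may have very many colors, but most edges use only a bounded number of them.

\prop{approx}{
For each $\eta\in(0,1)$ there is a $q_0$ with the following property. For each nonempty beaded network $K_0$ with $f(K_0)>0$ there is a minorant $y$, with color set $[q]$ for some $q$, such that
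\begin{itemize}
\item[\rm(a)] $p_y(K_0)\geq(1-\eta)f(K_0)$;
\item[\rm(b)] if a coloring of $K_0$ is chosen with probability proportional to its weight, the expected fraction of edges with a color larger than $q_0$ is at most $\eta$.
\end{itemize}
}

\pf
Put $C:=2+6\gamma$. Choose an integer $q_0>1$ with $4C/\log q_0\leq\eta/2$, and $\varepsilon>0$ with $\sqrt{2\varepsilon}\leq\eta/2$. Then $e^{-2\varepsilon}\geq1-\eta$. Let $m_0:=|E(K_0)|$.

\medskip
{\em I. Labeling the ports.}
Take $r$ disjoint copies of $K_0$, with $r$ large. Number their $m:=rm_0$ edges, and give each port the number of its edge. For $\sigma\in S_m$, let $F(\sigma)$ be the value of $f$ on the beaded network, on the same vertices, in which each output $a$ is joined to input $\sigma(a)$. So $F(\id)=f(K_0)^r$.

The matrix $F_L^{[N]}$ is a submatrix of $M_{f,mLN}$. To see this, represent a row $g$ by $LN$ bundles of $m$ bare edges, where bundle $(i,u)$ realizes the permutation $g_{i,u}$. Represent a column $\pi$ by $N$ copies of our vertex set (with the beads erased), together with edges that lead the outputs of the $j$th copy through the bundles $(L,\pi_L(j)),\ldots,(1,\pi_1(j))$ and back to its inputs. By multiplicativity, the entry is $F_L^{[N]}(g,\pi)$. So by \eqref{growth}, Proposition \ref{cosets} applies to $F$, with constant $\gamma m$.

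The group $\cal A$ of type-preserving permutations of the vertices acts on the ports and on the bijections $\sigma$, and it leaves $F$ invariant. Apply Proposition \ref{cosets} with $p$ uniform on the $\cal A$-orbit of $\id$. For each coset $D$ of a subgroup $Y$, take $\rho$ from Proposition \ref{bochert}. Split $D$ into cosets of the group of permutations that are even on each class of $\rho$. Each of the smaller cosets defines a labeling of all ports: output $a$ and input $\sigma(a)$ get label $\rho(a)$, where $\sigma$ is any of its elements.

Thus $F=\sum_\omega\alpha_\omega{\bf1}_{D_\omega}$, where $\omega$ runs over a finite set, $\alpha_\omega\geq0$, and each $\omega$ comes with a labeling $\phi_\omega$ of the ports such that:
\begin{align}\label{parity}
\parbox{4.1in}{each $\sigma\in D_\omega$ joins only equally labeled ports, and $\sigma\theta\in D_\omega$ whenever $\theta$ induces an even permutation on each label class of outputs.}
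\end{align}
We average this decomposition over $\cal A$, so that it becomes $\cal A$-invariant. Let $\cost(\omega)$ be the sum of $\log\phi_\omega(a)$ over all outputs $a$. Then \eqref{index} and Proposition \ref{bochert} give
\begin{align}\label{cost}
\sum_{\omega:\,\id\in D_\omega}\alpha_\omega\cost(\omega)\leq CmF(\id).
\end{align}

\medskip
{\em II. Fixing the color statistics.}
If $\id\in D_\omega$, then $\phi_\omega$ is a coloring of the $r$ copies of $K_0$. By \eqref{cost}, the $\omega$ with $\id\in D_\omega$ and $\cost(\omega)\leq2Cm$ have total weight at least $F(\id)/2$. For each of them, at most $\delta r$ copies contain a color larger than $q$, where $\delta:=2Cm_0/\log q$. Put $r':=r-\lfloor\delta r\rfloor$. We fix $q$ so large that $\delta\leq1/2$ and ${r\choose r'}\leq e^{\varepsilon r'/2}$ for all large $r$.

The number of possible empirical distributions of $r'$ colorings of $K_0$ by $[q]$ is polynomial in $r$. So for large $r$ there are a set $Z$ of $r'$ copies and a distribution $P$ on the $[q]$-colorings of $K_0$ with the following property: those of the above $\omega$ whose colorings of the copies in $Z$ have empirical distribution $P$ have total weight at least $e^{-\varepsilon r'}F(\id)$. The bound on the cost gives
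\begin{align}\label{tail}
\sum_\kappa P(\kappa)\sum_{e\in E(K_0)}\log\kappa(e)\leq4Cm_0.
\end{align}
Let $\tau:=r'\sum_\kappa P(\kappa)\st(\kappa)$. This is a balanced multiset of stars.

For a labeling $\phi$ of the ports in $Z$, let $\Omega_\phi$ be the set of those $\omega$ for which $\phi_\omega$ agrees with $\phi$ on $Z$ and $D_\omega$ contains a bijection that is the identity outside $Z$. These sets are disjoint. All $\phi$ whose multiset of stars is $\tau$ are equivalent under permutations of the vertices in $Z$. So for all these $\phi$, the set $\Omega_\phi$ has the same total weight $\alpha$. At most $e^{r'\ent(P)}$ colorings of $Z$ have empirical distribution $P$. Hence
\begin{align}\label{alpha}
\alpha\geq e^{-r'(\varepsilon+\ent(P))}f(K_0)^r.
\end{align}

\medskip
{\em III. Rewiring.}
Fix a finite set $\LL$ of nonempty beaded networks with $K_0\in\LL$. Fix $\zeta$ with $0<\zeta\leq\varepsilon f(K_0)$, and put $f^+:=f+\zeta$. Consider any numbers $x_{K,\kappa}\geq0$, indexed by the $K\in\LL$ and their $[q]$-colorings $\kappa$, such that
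\begin{align}\label{feasible}
\sum_{K,\kappa}x_{K,\kappa}\st(\kappa)=\tau.
\end{align}
Put $x_K:=\sum_\kappa x_{K,\kappa}$ and
\begin{align*}
\Theta(x):=\sum_{K,\kappa}x_{K,\kappa}\log\frac{x_K}{x_{K,\kappa}f^+(K)},
\end{align*}
omitting terms with $x_{K,\kappa}=0$. We claim that
\begin{align}\label{theta}
\Theta(x)\leq r'\big(\varepsilon+\ent(P)-\log f(K_0)\big)+O(\log r).
\end{align}
Here and below, the implied constants do not depend on $r$, $P$, or $x$.

Take $\lfloor x_{K,\kappa}\rfloor$ copies of $K$ with coloring $\kappa$, for all $K$ and $\kappa$. The stars of $\tau$ that are left over form a balanced multiset of bounded size, and we join them into one further colored network. The disjoint union $K'$ of all these networks has as many vertices of each type as $Z$. So we can realize it on the vertices of $Z$, by a bijection $\sigma$ that is the identity outside $Z$. By redistributing the colorings over the copies of each $K$, and by Stirling's formula, we see that the number $\nu$ of colorings $\phi$ of $K'$ with $\st(\phi)=\tau$ satisfies
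\begin{align*}
\log\nu\geq\sum_{K,\kappa}x_{K,\kappa}\log\frac{x_K}{x_{K,\kappa}}-O(\log r).
\end{align*}

Let $\phi$ be such a coloring and let $\omega\in\Omega_\phi$. Then $\sigma$ differs from an element of $D_\omega$ by a label-preserving permutation of the outputs in $Z$. We correct its parity on each of the at most $q$ label classes that meet $Z$. By \eqref{parity}, this shows that $\sigma\theta\in D_\omega$ for some product $\theta$ of at most $q$ transpositions of outputs in $Z$. Therefore
\begin{align*}
\nu\alpha\leq\sum_\theta F(\sigma\theta),
\end{align*}
where the sum runs over all $O(r^{2q})$ such products.

Replacing $\sigma$ by $\sigma\theta$ affects at most $2q$ of the networks that make up $K'$. After rewiring, these networks and the leftover network together form a member of a fixed finite set. Since $f^+$ is positive, multiplicativity gives
\begin{align*}
F(\sigma\theta)=O\Big(f(K_0)^{r-r'}\prod_{K\in\LL}f^+(K)^{x_K}\Big).
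\end{align*}
The last three displays and \eqref{alpha} prove \eqref{theta}.

\medskip
{\em IV. The weights.}
Consider the models $y$ that are positive on the stars occurring in $\tau$ and zero on all other stars. Among them, we maximize $\log y^\tau$ subject to $p_y(K)\leq f^+(K)$ for all $K\in\LL$. This is a geometric program, convex in the variables $\log y$. Small $y$ are strictly feasible. So by the duality theorem of geometric programming (\cite{BV}, Sections 5.2.3 and 5.7.1), the supremum of $\log y^\tau$ equals the infimum of $-\Theta(x)$ over all $x\geq0$ satisfying \eqref{feasible}. By \eqref{theta}, for large $r$ there is a feasible $y$ with
\begin{align*}
\sum_\kappa P(\kappa)\log y^{\st(\kappa)}=\frac{\log y^\tau}{r'}\geq\log f(K_0)-\ent(P)-2\varepsilon.
\end{align*}
Let $P_y$ be the distribution on colorings of $K_0$ described in (b). The inequality says that
\begin{align*}
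\log p_y(K_0)-\KL(P\|P_y)\geq\log f(K_0)-2\varepsilon.
\end{align*}
This gives (a). Since $p_y(K_0)\leq(1+\varepsilon)f(K_0)$, it also gives $\KL(P\|P_y)\leq3\varepsilon$. By \eqref{tail} and Pinsker's inequality, the expected fraction in (b) is at most $4C/\log q_0+\sqrt{2\varepsilon}\leq\eta$.

So we have (a) and (b), with $p_y\leq f+\zeta$ on $\LL$. The number $q$ does not depend on $\LL$ or $\zeta$. Let $\LL$ exhaust the nonempty beaded networks, let $\zeta\to0$, and apply Proposition \ref{compact}.
\bx

We next use the beads to bound the number of colors. For a beaded network $K$ and $\ell\in\oN^{E(K)}$, let $K^\ell$ arise by inserting $\ell_e$ new beads on each edge $e$. So $f(K^\ell)=f(K)$. In a coloring of $K^\ell$, the $\ell_e+1$ colors along $e$ form a {\em walk} of length $\ell_e$, weighted by entries of $J$.

\prop{few}{
For each nonempty beaded network $K$ with $f(K)>0$ and each $\varepsilon>0$, there is a minorant $\hat y$ with at most $2n$ colors and with $p_{\hat y}(K)\geq(1-\varepsilon)f(K)$.
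}

\pf
Let $b:=|E(K)|$. We use positive reals $\theta,\eta<1$ and integers $\Lambda,s>1$, to be chosen at the end. Let $B:=\{0,\ldots,\Lambda s-1\}^{E(K)}$. Apply Proposition \ref{approx} to the disjoint union $K_0$ of the $K^\ell$ with $\ell\in B$. We obtain a minorant $y$, and a number $q_0$ that does not depend on $s$. As $p_y(K^\ell)\leq f(K)$ for all $\ell$, (a) gives $p_y(K^\ell)\geq(1-\eta)f(K)$ for each $\ell\in B$.

Circuits of beads show that $\tr J^i\leq n$ for all $i\geq1$. So $J$ has spectral radius at most 1. Put $z:=1-1/s$. For a set $S$ of colors, let $J_S$ arise from $J$ by deleting the rows and columns in $S$, and put
\begin{align*}
R_S:=(I-zJ_S)^{-1},\qquad d(S):=\det R_S=\exp\sum_{i\geq1}\frac{z^i\tr J_S^i}i.
\end{align*}
Then $1\leq d(S)\leq(1-z)^{-n}=s^n$. By Cramer's rule, $R_S(c,c)=d(S)/d(S\cup\{c\})$ for $c\notin S$. Start with $S=\emptyset$, and keep adding a color $c$ with $R_S(c,c)>\sqrt s$ as long as there is one. We end with a set $S$ satisfying
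\begin{align}\label{greedy}
|S|\leq2n\qquad\text{and}\qquad R_S(c,c)\leq\sqrt s\ \text{ for all $c\notin S$.}
\end{align}

Give each walk of length $i$ the additional factor $(1-z)z^i$. Let $W(c,c')$ be the total weight of the walks from $c$ to $c'$ that meet $S$. Splitting each walk at its first visit to $S$ gives a factorization $W=W_1W_2$ into nonnegative matrices, with inner index set $S$. Contract each output of each tensor of $y$ with $W_1$, and each input with $W_2$. This defines a model $\hat y$ with color set $S$. For any beaded network $K'$,
\begin{align}\label{hat}
p_{\hat y}(K')=\sum_{\ell,\kappa}y^{\st(\kappa)}\prod_{e\in E(K')}(1-z)z^{\ell_e},
\end{align}
where $\ell\in\oN^{E(K')}$, and $\kappa$ runs over those colorings of $(K')^\ell$ in which the walk along each edge of $K'$ meets $S$. Since $\sum_i(1-z)z^i=1$, it follows that $\hat y$ is a minorant.

Now take $K'=K$. Define a measure on {\em all} pairs $(\ell,\kappa)$ by dividing the summand in \eqref{hat} by $f(K)$. The total measure is at most 1. The pairs with $\ell\in B$ have measure at least $(1-\eta)(1-\exp(-\Lambda))^b$. If $\ell\in B$ and the walk along a given edge $e$ avoids $S$, then one of the following three cases occurs.

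First, the walk may have at most $\theta s$ terms. These pairs have measure at most $\theta$.

Second, at least $\theta s/2$ of its terms may be larger than $q_0$. The measure of a pair $(\ell,\kappa)$ is at most $s^{-b}y^{\st(\kappa)}/p_y(K^\ell)$, and $|E(K_0)|\leq(\Lambda s)^bb\Lambda s$. So by (b) and Markov's inequality, these pairs have measure at most $2b\Lambda^{b+1}\eta/\theta$.

Third, at least $\theta s/2$ of its terms may be at most $q_0$. Fix $c\notin S$, and consider all pairs in which the walk along $e$ avoids $S$ and visits $c$. Split the walk at its first visit to $c$. This shows that the integral of the number of visits to $c$ over these pairs is $R_S(c,c)$ times their measure. By \eqref{greedy} this is at most $\sqrt s$. So the pairs in the third case have measure at most $2q_0/(\theta\sqrt s)$.

Altogether,
\begin{align*}
\frac{p_{\hat y}(K)}{f(K)}\geq(1-\eta)(1-\exp(-\Lambda))^b-b\Big(\theta+\frac{2b\Lambda^{b+1}\eta}\theta+\frac{2q_0}{\theta\sqrt s}\Big).
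\end{align*}
Choose $\theta$ small and $\Lambda$ large, then $\eta$ small, and finally $s$ large.
\bx

Enumerate the connected beaded networks with a positive value. Apply Proposition \ref{few} to the disjoint union of the first $j$ of them, with $\varepsilon=1/j$. (If there are none, use the zero model.) By adding unused colors we may assume that the resulting minorants have a common color set $Q$. Proposition \ref{compact} then gives a model $y$ with
\begin{align}\label{exact}
p_y(K)=f(K)\quad\text{for all beaded networks $K$.}
\end{align}
It remains to obtain exactly $n$ colors, so that the value on $\bigcirc$ is right too.

By \eqref{exact}, $\tr J^i=n$ for all $i\geq1$. So $n\in\oN$, and the nonzero eigenvalues of $J$ are $n$ copies of 1. Consider the directed graph of the positive entries of $J$, and call a strong component a {\em class} if it contains a circuit. By the Perron--Frobenius theorem, the block of $J$ on a class has 1 as a simple eigenvalue, and all its other eigenvalues are 0. Hence there are exactly $n$ classes. Moreover, the powers of such a block with exponent at least $|Q|$ are all equal to one positive matrix of rank 1.

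Let $K$ be a network without beads and without $\bigcirc$, and put $\ell_e:=3|Q|$ for all $e$. In a coloring of $K^\ell$ of positive weight, the walk along each edge meets a class, since the colors outside the classes cannot repeat. It does not meet two classes. For otherwise we could lengthen that edge by $i$ beads and divide these over the two classes in $i-O(1)$ ways, each of weight bounded away from 0. This would make $p_y$ unbounded, contrary to \eqref{exact}.

A walk of length $3|Q|$ that meets only the class $\Delta$ consists of an initial part, at least $|Q|$ steps within $\Delta$, and a final part. So the matrix of total weights of these walks has the form $u_\Delta v_\Delta^{\sf T}$, with nonnegative vectors $u_\Delta$ and $v_\Delta$. Take the classes as new colors. Contract each output of each tensor of $y$ with the $u_\Delta$, and each input with the $v_\Delta$. The resulting nonnegative model has $n$ colors, and its value on $K$ is $p_y(K^\ell)=f(K)$. Its value on $\bigcirc$ is $n$. So (i) holds, and Theorem 2 is proved.

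\section{Proof of Theorem 1}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow as for Theorem 2. Assume (iii). For each $d\in\oN$ take a type with $d$ outputs and no inputs. Add two more types: the {\em cup}, with two inputs, and the {\em cap}, with two outputs. A network gives a graph if we forget the directions and erase the cups and caps, joining their two edges. Let $\tilde f$ be the value of $f$ on this graph. Then $\tilde f$ is multiplicative, and each entry of $M_{\tilde f,k}$ is the entry of $C_{f,2k}$ at the underlying fragments. So $\rank_+(M_{\tilde f,k})\leq\rank_+(C_{f,2k})$.

By Theorem 2, $\tilde f$ has a nonnegative model, necessarily with $n:=f(\bigcirc)$ colors. Permuting the ports of a vertex does not change $\tilde f$. So we may replace each tensor by its symmetrization. We obtain a function $y:\oN^n\to\oR_+$ and symmetric nonnegative $n\times n$ matrices $B$ and $B'$, for the cup and the cap. For each graph $G$ without $\bigcirc$, placing a cup on each edge gives
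\begin{align}\label{cup}
f(G)=\sum_\kappa\ \prod_{hh'\in E(G)}B(\kappa(h),\kappa(h'))\prod_{v\in V(G)}y_{\kappa(\delta(v))},
\end{align}
where $\kappa$ runs over all maps from the half-edges to $[n]$, and $h,h'$ are the two halves of an edge.

Put $J:=BB'$. Circuits of cups and caps give $\tr J^i=n$ for all $i\geq1$, so all eigenvalues of $J$ are 1. By the Perron--Frobenius theorem its irreducible blocks have size 1. So $J$ has 1's on the diagonal, and its positive off-diagonal entries form an acyclic directed graph.

As $B$ and $B'$ are nonsingular, there are permutations $\pi,\pi'$ with $B(c,\pi(c))>0$ and $B'(c,\pi'(c))>0$ for all $c$. For any such pair we have $J(c,\pi'\pi(c))>0$ for all $c$, and hence $\pi'\pi=\id$. So $\pi$ is unique. Since $B$ is symmetric, it follows that $\pi=\pi^{-1}=\pi'$. Define $\bar c:=\pi(c)$.

We have $JB\geq B$ entrywise. If $B(c,d)>0$ and $d\neq\bar c$, then
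\begin{align*}
(JB)(c,d)\geq B(c,d)+B(c,d)B'(d,\bar d)B(\bar d,d)>B(c,d).
\end{align*}
On the other hand, replacing $B$ by $JB=BB'B$ on one edge does not change the sum \eqref{cup}, as it amounts to inserting a cap and a cup. So in each nonzero term of \eqref{cup}, the two halves of each edge have mutually reverse colors. Finally, we absorb a factor $\sqrt{B(c,\bar c)}$ into $y$ for each half-edge of color $c$. Then \eqref{cup} becomes $f(G)=p_y(G)$, and $p_y(\bigcirc)=n=f(\bigcirc)$. This proves Theorem 1.

\end{document}
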